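\documentclass[shortnote,twocolumn]{jpsj3}
\usepackage{txfonts}

\title{Optimal Accuracy of $d'Q=TdS$ for Irreversible Processes:\\
An Area Law for the Entropy Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
For quasi-static irreversible processes, $d'Q=TdS$ holds to first order.
We determine how small the accumulated remainder can be made when every state of a region must be reached through one set of $M$ intermediate equilibrium states.
For two state variables, as in a simple fluid, the least worst-case entropy production is asymptotic to $\kappa_2{\cal V}(\ln M)^2/M$.
Here ${\cal V}$ is the thermodynamic area of the region, and $\kappa_2$ is a universal constant with $0.039<\kappa_2<0.131$.
For $n\ge3$ variables the law is $\kappa_n({\cal V}/M)^{2/n}$.
The proof is purely thermodynamic and allows phase coexistence and critical points.
The same laws limit how accurately $M$ measured states determine a concave entropy.
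}

\begin{document}
\sloppy
\maketitle

Entropy differences are measured by integrating $d'Q/T$ along a reversible path.\cite{Cla}
A process that goes from A to B in finitely many irreversible steps leaves the defect
\begin{equation}\label{eq:defect}
S_{\rm prod}=S({\rm B})-S({\rm A})-\sum_i\frac{\Delta Q_i}{T_i}.
\end{equation}
Shimahara\cite{Shi} recently showed that a small quasi-static irreversible step obeys $\Delta Q=T\Delta S$ to first order.
He concluded that each step contributes to Eq.~(\ref{eq:defect}) only at second order, and that irreversible paths also yield the entropy as a state quantity.
This conclusion concerns the limit of infinitely many steps.
It leaves open how accurately the entropy of a whole region can be obtained from finitely many.

In this Note, we find the asymptotically optimal accuracy.
We consider $n\ge2$ extensive variables $X=(E,V,\dots)$ and an upper semicontinuous concave entropy $S(X)$, equal to $-\infty$ at inaccessible $X$.
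An equilibrium state is a pair $(X,y)$, where $y=(1/T,p/T,\dots)$ is the slope of a plane supporting $S$ at $X$.
At a phase transition, neither $X$ nor $y$ need determine the state.
We therefore fix units that make both dimensionless, and use Minty's coordinate\cite{Min}
\begin{equation}
Z=X-y .
\end{equation}
Each $Z\in\mathbf{R}^n$ labels exactly one state, whose $X$ is the unique maximizer of $S(X)-|X-Z|^2/2$.\cite{Note1}

In a step from $Z$ to $Z'$, the surroundings are held at the intensive values $y'$ of the final state.\cite{Note2}
The first law gives $\Delta Q/T'=y'\cdot\Delta X$, so the entropy produced is
\begin{equation}\label{eq:sigma}
\sigma(Z,Z')=\Delta S-y'\cdot\Delta X\ge0 .
\end{equation}
We fix a reference state A and a compact region $K$ of $Z$ space.
A \emph{network} is a set of at most $M$ states.
A \emph{route} to B is a sequence of steps from A to B whose intermediate states belong to the network.
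The quantity to be determined is
\begin{equation}\label{eq:def}
\Sigma_M=\inf_{\rm networks}\ \sup_{{\rm B}\in K}\ \min_{\rm routes}\ S_{\rm prod},
\end{equation}
the least error with which the integrated equality $d'Q=TdS$ can hold throughout $K$.

We assume piecewise smoothness in the following sense: $X(Z)$ is continuously differentiable on an open set $U\subset K$, and $K\setminus U$ has zero volume.
Phase boundaries and critical points may lie in $K\setminus U$.
On $U$ we define the thermodynamic metric\cite{Rup} and volume by
\begin{equation}\label{eq:g}
g_Z(u)=-\partial_uX\cdot\partial_uy,\qquad
{\cal V}=\int_U\sqrt{\det g_Z}\;d^nZ,
\end{equation}
where $\partial_u$ is the derivative along the vector $u$.
The value of ${\cal V}$ does not depend on the units chosen for $X$.

Two related results are known.
For a single target B and a smooth entropy, the least production in $M$ steps is asymptotically $L^2/2M$, where $L$ is the thermodynamic distance from A to B.\cite{Sal,Nul,Ans}
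For a whole region, a uniform grid leaves an error of the order of its mesh, $M^{-1/n}$.
Ford\cite{For} proved this, with an exponent that is optimal for grids, in the equivalent language of Kantorovich potentials.
We show that the optimum over all networks is much smaller and is governed by volume instead of length:
\begin{equation}\label{eq:main}
\lim_{M\to\infty}\frac{\Sigma_M}{r_n(M)}=\kappa_n{\cal V}^{2/n},
\end{equation}
where
\begin{equation}
r_2(M)=\frac{(\ln M)^2}{M},\qquad r_n(M)=M^{-2/n}\quad(n\ge3).
\end{equation}
The constant $\kappa_n$ is positive and finite, and depends only on $n$.
We do not obtain its exact value, but for two variables we prove
\begin{equation}\label{eq:kappa}
\frac{1}{8\pi}\le\kappa_2\le\frac{1}{(4\ln2)^2}.
\end{equation}
Our constructions borrow hierarchical routing from transport networks,\cite{Note3} and the reduction to small cells from quantization theory.\cite{Zad}
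To our knowledge, Eqs.~(\ref{eq:main}) and (\ref{eq:kappa}) are new.

We begin with elementary facts about one step.
Adding Eq.~(\ref{eq:sigma}) to its counterpart for the reverse step gives
\[
\begin{split}
\sigma(Z,Z')+\sigma(Z',Z)&=-\Delta X\cdot\Delta y\\
&=\tfrac14\left(|\Delta Z|^2-|\Delta X+\Delta y|^2\right).
\end{split}
\]
Since both terms on the left are nonnegative,
\begin{equation}\label{eq:one}
0\le\sigma(Z,Z')\le\tfrac14|\Delta Z|^2,\qquad|\Delta X|\le|\Delta Z|,
\end{equation}
and $0\le g_Z(u)\le|u|^2/4$.

Equation~(\ref{eq:one}) contains the first-order equality of Ref.~\citen{Shi}.
Suppose, as is done there, that the step is described by representative values $y^*$ of the intensive variables, with the bath at any temperature.
Its defect is then $\sigma+(y'-y^*)\cdot\Delta X$.
If $|y^*-y'|\le c|\Delta Z|$, this is at most $(c+1/4)|\Delta Z|^2$ in magnitude, even where $S$ is not differentiable.

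Equation~(\ref{eq:one}) also gives $dS=y\cdot dX$ along any segment $Z_t=Z+t\Delta Z$ in $U$.
Hence
\begin{equation}\label{eq:local}
\begin{split}
\sigma(Z,Z')&=\int_0^1\bigl(y(Z_t)-y'\bigr)\cdot\frac{dX(Z_t)}{dt}\,dt\\
&=\tfrac12g_{Z_0}(\Delta Z)+o(|\Delta Z|^2)
\end{split}
\end{equation}
as $Z,Z'\to Z_0$, uniformly for $Z_0$ in a compact subset of $U$.

We next solve a flat version of the problem, in which the cost of a route is the sum of its squared step lengths.
Let $I$ be the unit cube in $\mathbf{R}^n$, with center O.
Let $F_n(M)$ be the least cost within which a network of at most $M$ points can reach every point of $I$ from O.
Projection onto $I$ lengthens no step, so the network may be taken in $I$, and an optimal one exists by compactness.
We use two facts repeatedly.

(i) Cutting a step into $a$ equal parts divides its cost by $a$.
In particular, $F_1(M)=O(1/M)$.

(ii) Cheapest routes from O to the points of a network can be chosen to form a tree with at most $M$ edges, the shortest-path tree.
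Any other point is reached at least cost by following this tree and taking one last step.

We shall prove that the limit
\begin{equation}\label{eq:flat}
2\kappa_n\equiv\lim_{M\to\infty}\frac{F_n(M)}{r_n(M)}
\end{equation}
exists and is positive and finite.

Consider first $n=2$.
Suppose that a tree rooted at O has $m$ edges and reaches the center of each of the $k^2$ subsquares of side $1/k$, $k\ge2$, at a cost of at most $w$.
We iterate this tree through $J$ levels.
At level $i=0,\dots,J-1$, we place a scaled copy in each of the $k^{2i}$ squares of side $k^{-i}$, and cut each of its edges into $ak^{2(J-1-i)}$ equal steps.
Every level then uses at most $amk^{2(J-1)}$ points, and adds at most $wk^{-2(J-1)}/a$ to the cost of a route.
A last step, of cost at most $k^{-2J}/2$, reaches any point of $I$.

Given a large $M$, let $J$ be the largest integer with $J^{3/2}mk^{2(J-1)}\le M$, and put
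\[
a=\left\lfloor\frac{M}{Jmk^{2(J-1)}}\right\rfloor .
\]
The construction then uses at most $M$ points.
Moreover, $J\sim\ln M/(2\ln k)$, $a\to\infty$, and $a=O(\sqrt J)$.
Since $M<(a+1)Jmk^{2(J-1)}$, we obtain
\[
MF_2(M)\le\Bigl(1+\frac1a\Bigr)J^2mw+\frac{(a+1)Jm}{2k^2}.
\]
The last term is $o(J^2)$, and therefore
\begin{equation}\label{eq:iter}
\limsup_{M\to\infty}\frac{F_2(M)}{r_2(M)}\le\frac{mw}{4(\ln k)^2}.
\end{equation}
Joining O directly to the centers of the four quarters of $I$ gives $k=2$, $m=4$, and $w=1/8$.
This yields the upper bound in Eq.~(\ref{eq:kappa}).

Equation~(\ref{eq:iter}) also shows that the limit exists.
Take an optimal network with $M_0$ points, put $k=\lfloor\sqrt{M_0/\ln M_0}\rfloor$, and add the $k^2$ centers of the subsquares.
By (ii), we obtain a tree with $m\le M_0+k^2$ and $w\le F_2(M_0)$.
For this tree, the right-hand side of Eq.~(\ref{eq:iter}) is at most $(1+o(1))F_2(M_0)/r_2(M_0)$.
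Letting $M_0\to\infty$ along a sequence that realizes the lower limit, we see that the upper and lower limits coincide.

To show that no network avoids the factor $(\ln M)^2$, put $\varepsilon=F_2(M)$ and take the tree (ii) of an optimal network.
For ${\rm B}\in I$, define
\[
\varphi(z)=\ln\max\{|z-{\rm B}|,\sqrt\varepsilon\}.
\]
A cheapest route to B follows the tree to a vertex within distance $\sqrt\varepsilon$ of B.
Along this part of the route, $\varphi$ decreases by at least $\ln(|{\rm B}-{\rm O}|/\sqrt\varepsilon)$.

Consider an edge of length $h$, with arc length $s$.
Let $(\rho,\alpha)$ be the polar coordinates of B about the running point, with $\alpha$ measured from the direction of the edge.
Writing $x_+=\max\{x,0\}$, we have for every $\lambda>0$
\[
-\frac{d\varphi}{ds}\le\frac{(\cos\alpha)_+}{\rho}
\le\frac h\lambda+\Bigl(\frac{\cos\alpha}{\rho}-\frac h\lambda\Bigr)_+ .
\]
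Integrated along the route, the term $h/\lambda$ gives $\sum h^2/\lambda\le\varepsilon/\lambda$.
The other term is nonnegative, so we may sum it over all edges of the tree, a set that does not depend on B:
\begin{equation}\label{eq:pot}
\ln\frac{|{\rm B}-{\rm O}|}{\sqrt\varepsilon}
\le\frac\varepsilon\lambda+\sum_{\rm edges}\int_0^h
\Bigl(\frac{\cos\alpha}{\rho}-\frac h\lambda\Bigr)_+ds .
\end{equation}
We now integrate over ${\rm B}\in I$.
For fixed $s$, the integral of the last integrand over the whole plane is
\[
\int_{-\pi/2}^{\pi/2}\!d\alpha\int_0^{\lambda\cos\alpha/h}\!
\Bigl(\cos\alpha-\frac{h\rho}{\lambda}\Bigr)d\rho=\frac{\pi\lambda}{4h}.
\]
Each edge thus contributes at most $\pi\lambda/4$, whatever its length.
With $c_0=-\int_I\ln|{\rm B}-{\rm O}|\,d^2{\rm B}$ and $\lambda=2\sqrt{\varepsilon/(\pi M)}$, we find
\begin{equation}
\frac12\ln\frac1\varepsilon-c_0\le\frac\varepsilon\lambda+\frac{\pi\lambda M}{4}=\sqrt{\pi M\varepsilon}.
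\end{equation}
Equation~(\ref{eq:iter}) ensures that $\ln(1/\varepsilon)\ge(1-o(1))\ln M$.
Hence $2\kappa_2\ge1/(4\pi)$, which completes the proof of Eq.~(\ref{eq:kappa}).

For $n\ge3$, the last step already gives the correct lower order.
The balls of radius $\sqrt{F_n(M)}$ about O and the network points cover $I$.
Thus $(M+1)\omega_nF_n(M)^{n/2}\ge1$, where $\omega_n$ is the volume of the unit ball.

For an upper bound, join the center of each dyadic cube of side $2^{-i}$, $i=1,\dots,J$, to the center of its parent by $\lceil2^{5(J-i)/2}\rceil$ equal steps.
The number of points is at most
\[
2\cdot2^{nJ}\sum_{i=1}^J2^{-(n-5/2)(J-i)}=O(2^{nJ}),
\]
and every point of $I$ is reached at a cost of at most
\[
\frac n4\,4^{-J}\Bigl(1+\sum_{i=1}^J2^{-(J-i)/2}\Bigr)=O(4^{-J}).
\]
Since $F_n$ is nonincreasing, $F_n(M)\le c_nM^{-2/n}$ for all $M\ge1$, with some constant $c_n$.

By this bound and (ii), a tree with at most $2k^n$ edges reaches the centers of the $k^n$ subcubes of side $1/k$ at a cost of at most $c_nk^{-2}$.
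Cut each of its edges into $a$ parts, and place in each subcube a scaled optimal network of $M_0$ points.
This gives
\[
F_n\bigl(k^n(M_0+2a)\bigr)\le k^{-2}\bigl(F_n(M_0)+c_n/a\bigr).
\]
Letting $k\to\infty$ and using monotonicity, we obtain
\[
\limsup_{M\to\infty}\frac{F_n(M)}{r_n(M)}\le(M_0+2a)^{2/n}\Bigl(F_n(M_0)+\frac{c_n}{a}\Bigr).
\]
For $a=\lceil M_0^{5/6}\rceil$, the right-hand side is $F_n(M_0)/r_n(M_0)+o(1)$ as $M_0\to\infty$.
The upper and lower limits again coincide, and Eq.~(\ref{eq:flat}) holds for all $n\ge2$.

We also need to know that a free start from the boundary gives no advantage at this order.
Define $F_n^\partial(M)$ like $F_n(M)$, but allow each route to start anywhere on the boundary of $I$.
Put $m=\lfloor M/\ln M\rfloor$.
Join O to the center of each face by $m$ equal steps, and place on each face an optimal $(n-1)$-dimensional network of $m$ points.
These $4nm$ points reach every boundary point at a cost of at most
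\[
\eta=\frac{1}{4m}+F_{n-1}(m)=o(r_n(M)).
\]
Follow such a route by a route from the boundary, and merge the two steps that meet at the boundary point.
The merger adds at most $2\sqrt{\eta F_n^\partial(M)}$ to the cost, so
\[
F_n(M+4nm)\le\Bigl(\sqrt{F_n^\partial(M)}+\sqrt\eta\Bigr)^2 .
\]
Since $m=o(M)$, Eq.~(\ref{eq:flat}) implies
\begin{equation}\label{eq:bdry}
\liminf_{M\to\infty}\frac{F_n^\partial(M)}{r_n(M)}\ge2\kappa_n .
\end{equation}

We now return to the thermodynamic system.
By a \emph{cell} we mean a closed parallelepiped $R$, together with a constant positive definite quadratic form $g_R$ in which $R$ is a cube.
We write $v_R$ for its volume in that form.
When costs are measured by $g_R$, the flat problem in $R$ has the value $v_R^{2/n}F_n(M)$.

For the upper bound in Eq.~(\ref{eq:main}), fix $0<\theta<1$.
We cover $K$ by finitely many cells such that
\begin{equation}\label{eq:cover}
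\sigma(Z,Z')\le\tfrac12g_R(Z'-Z)\qquad(Z,Z'\in R).
\end{equation}
First cover the compact null set $K\setminus U$ by the interiors of finitely many ordinary cubes of total volume at most $\theta$.
On these, Eq.~(\ref{eq:one}) allows $g_R(u)=|u|^2/2$.
The rest of $K$ is a compact subset of $U$, and we cover it by the boxes of a fine grid.
In each box choose a point $Z_0$ and put $g_R(u)=g_{Z_0}(u)+\theta|u|^2$.
For a fine enough grid, Eq.~(\ref{eq:local}) gives the inequality (\ref{eq:cover}) on the concentric box of twice the size.
Within that larger box, cover the original one by small $g_R$-cubes whose total ordinary volume is at most $1+\theta$ times its own.

For a fine enough grid, the sum $v=\sum_Rv_R$ satisfies
\[
v\le2\theta+(1+\theta)\int_U\sqrt{\det(g_Z+\theta\mathbf{1})}\;d^nZ .
\]
The right-hand side tends to ${\cal V}$ as $\theta\to0$, because $g_Z$ is bounded.

Give each cell an optimal flat network of $\lfloor(1-\theta)Mv_R/v\rfloor$ points.
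Divide the remaining points equally among straight lines in $Z$ space from A to the centers of the cells, with equal spacing on each line.
By Eq.~(\ref{eq:one}), each line produces only $O(1/M)=o(r_n(M))$.
Equations~(\ref{eq:flat}) and (\ref{eq:cover}) then give
\begin{equation}\label{eq:up}
\limsup_{M\to\infty}\frac{\Sigma_M}{r_n(M)}\le\kappa_n\Bigl(\frac{v}{1-\theta}\Bigr)^{2/n}.
\end{equation}
Letting $\theta\to0$ proves the upper bound.

For the lower bound we may assume ${\cal V}>0$.
On the open part of $U$ where $\det g_Z>0$, the derivative of $X(Z)$ is invertible, since $\partial_uX=0$ would imply $g_Z(u)=0$.
There $y$ is locally a continuously differentiable function of $X$, and Eq.~(\ref{eq:one}) gives $y=\nabla S$.
Thus $S$ is twice continuously differentiable on the open image $W$ of this part, and each $X\in W$ belongs to just one state.
In the coordinates $X$, the metric is $-S''$, and
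\[
{\cal V}=\int_W\sqrt{\det(-S'')}\;d^nX .
\]
Choose finitely many disjoint cells in $W$, none containing $X({\rm A})$, such that $-S''\ge g_R$ throughout each $R$.
The sum $v=\sum_Rv_R$ can be brought arbitrarily close to ${\cal V}$.
To see this, lay a fine grid over a large compact part of $W\setminus\{X({\rm A})\}$.
In each box, let $g_R$ be $1-\theta$ times a value of $-S''$ there, and nearly fill the box with disjoint small $g_R$-cubes.

A step from $X$ to $X'\in R$ produces
\[
D(X)=S(X')+y'\cdot(X-X')-S(X).
\]
If $X\in R$, Taylor's formula gives $D(X)\ge g_R(X-X')/2$.
If $X\notin R$, let $X''$ be the point at which the segment from $X'$ to $X$ leaves $R$.
The function $D$ is convex and nonnegative, and it vanishes at $X'$.
Hence
\[
D(X)\ge D(X'')\ge\tfrac12g_R(X''-X').
\]
Every route to a state in $R$ therefore contains, from its last entry into $R$ onward, a flat route starting on the boundary of $R$.
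The entropy produced is at least half the $g_R$-cost of that flat route.

Because the cells are disjoint, any network has at most $Mv_R/v$ states in at least one cell $R$.
It follows that
\begin{equation}
\Sigma_M\ge\min_R\ \tfrac12v_R^{2/n}F_n^\partial\bigl(\lfloor Mv_R/v\rfloor\bigr).
\end{equation}
By Eq.~(\ref{eq:bdry}), the lower limit of $\Sigma_M/r_n(M)$ is at least $\kappa_nv^{2/n}$.
Letting $v\to{\cal V}$ completes the proof of Eq.~(\ref{eq:main}).

The proof also gives a bound that requires no smoothness.
Using only cells with $g_R(u)=|u|^2/2$, we obtain, for every concave entropy and every compact $K$ of ordinary volume $|K|$,
\begin{equation}
\limsup_{M\to\infty}\frac{\Sigma_M}{r_n(M)}\le\frac{\kappa_n}{2}|K|^{2/n}.
\end{equation}
Thus no singularity of the entropy can worsen the rate.

A direct consequence of Eq.~(\ref{eq:main}) is an area law for a simple fluid.
In a single phase, the metric is $C_V\,dT^2/T^2+dV^2/(TV\chi_T)$, where $C_V$ is the heat capacity and $\chi_T$ is the isothermal compressibility.
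In a coexistence region, $y$ is constant along the tie lines, so $\det g_Z=0$.
Therefore, when the area is nonzero,
\begin{equation}
\Sigma_M\sim\kappa_2\frac{(\ln M)^2}{M}\int\sqrt{\frac{C_V}{T^3V\chi_T}}\;dT\,dV,
\end{equation}
where the integral runs over the single-phase part of $K$.
For an ideal gas of $N$ particles with constant $C_V$, on a rectangle in the $(T,V)$ plane, the integral equals $\sqrt{Nk_{\rm B}C_V}\,\ln(T_2/T_1)\ln(V_2/V_1)$.
To hold the defect below $\varepsilon$ throughout $K$, one needs asymptotically $\kappa_2{\cal V}\,\varepsilon^{-1}\ln^2(1/\varepsilon)$ intermediate states.
A uniform grid needs a number of order $\varepsilon^{-2}$.

Another consequence is that no other use of the same data can improve the order of the error, if only concavity is assumed.
We use the construction of Rockafellar and Afriat.\cite{Roc,For}
Suppose that $(X_j,y_j)$ is known at A, at B, and at the states of a network.
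Let $d_j$ be the least entropy production from A to state $j$ through these states, and put $s_j=S(X_j)-d_j$.
The inequality $d_j\le d_i+\sigma(Z_i,Z_j)$ is equivalent to $s_i\le s_j+y_j\cdot(X_i-X_j)$.
Hence the concave function
\begin{equation}
\tilde S(X)=\min_j\,\bigl[s_j+y_j\cdot(X-X_j)\bigr]
\end{equation}
takes the value $s_i$ at each $X_i$ and has a supporting plane of slope $y_i$ there.
It reproduces all the data, but
\[
\tilde S({\rm B})-\tilde S({\rm A})=S({\rm B})-S({\rm A})-d_{\rm B}.
\]
Every network thus leaves an ambiguity of at least $\Sigma_M$ in the entropy of some state of $K$.

Conversely, the estimates leading to Eq.~(\ref{eq:up}) hold in both directions of travel.
The sums $\sum\Delta Q_i/T_i$ along the constructed route and along its reverse therefore enclose $S({\rm B})-S({\rm A})$ in an interval of width at most $(2\kappa_n{\cal V}^{2/n}+o(1))\,r_n(M)$, for all ${\rm B}\in K$.

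In summary, we have extended the first-order equality $d'Q=TdS$ for irreversible processes to an asymptotically sharp law for its accumulated error over a region of state space.
With $M$ intermediate equilibrium states, the optimal error is $\kappa_2{\cal V}(\ln M)^2/M$ for two state variables and $\kappa_n({\cal V}/M)^{2/n}$ for more.
The substance enters only through the thermodynamic volume ${\cal V}$, to which coexistence regions contribute nothing.
The exact values of the universal constants $\kappa_n$ remain to be found.

\end{document}
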